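\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Warped product splitting from one complete line]{The warped product splitting theorem with completeness along a single line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete $CD(0,1)$ manifold with density $e^{-f}$ is a warped product as soon as it contains one line on which $e^{-2f/(n-1)}$ has infinite integral in both directions. Nothing is assumed about $f$ away from the line, and for $n\geq 3$ the integral condition is optimal. Completeness of the metric can also be weakened. We obtain sharp conditions along the line for isometric splitting under $CD(0,N)$ when $N<1$ and $N=\infty$. For every $N\in(1,n)$ we show that warped product splitting fails, which answers a question of Wylie.
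\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cheeger and Gromoll \cite{CG}, a single line forces a complete manifold of nonnegative Ricci curvature to be a product $\R\times L$. Here a \emph{line} is a geodesic $\gamma:\R\to M$ all of whose segments are minimizing. Versions of this theorem for manifolds with density usually need a second hypothesis, which controls the density in every direction at infinity. In this paper we show that the density only has to be controlled on the line itself, and we determine how much control is needed.

Throughout, manifolds are connected, without boundary and of dimension $n\geq2$. Metrics and densities are smooth, and geodesics have unit speed.

\begin{definition}
For a function $f$ on $(M^n,g)$ and $N\in(-\infty,\infty]$, $N\neq n$, let
\[ \Ric_f^N=\Ric+\Hess f-\frac{df\otimes df}{N-n}. \]
The triple $(M,g,f)$ is $CD(0,N)$ if $\Ric_f^N\geq0$. It is a \emph{split space} over an open interval $I$ if
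\[ M=I\times L,\qquad g=dr^2+e^{\frac{2\phi(r)}{n-1}}g_L,\qquad f=\phi(r)+f_L, \]
where $g_L$ is a metric on $L$ and $f_L$ is a function on $L$.
\end{definition}

Lichnerowicz \cite{Lic} proved the splitting theorem for $CD(0,\infty)$ with $f$ bounded. Fang, Li and Zhang \cite{FLZ} showed that an upper bound on $f$ suffices, and that no bound is needed when $n<N<\infty$. Wylie \cite[Theorem 1.2]{Wyl} proved that a complete $CD(0,1)$ manifold with a line and with $f$ bounded above is a split space over $\R$. He also showed \cite[Theorem 6.3]{Wyl} that the bound can be replaced by \emph{$f$-completeness} of $M$. This asks that the integrals of $e^{-2f/(n-1)}$ diverge, uniformly over all minimizing geodesics leaving any given point. Kuwae and Li \cite{KL} and Kuwae and Shukuri \cite{KS} treated $N\leq1$ under an analogous global condition on $e^{-2f/(n-N)}$. The splitting theorem of Borghini and Fogagnolo \cite[Theorem C]{BF} for substatic manifolds, which are conformal to $CD(0,1)$ spaces, assumes such a condition along every divergent curve.

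Our main result asks for the condition on one curve only.

\begin{theorem}\label{Thm:Main}
Let $(M^n,g)$ be complete and let $(M,g,f)$ be $CD(0,1)$. Suppose that there is a line $\gamma$ with
\begin{equation}\label{eqn:Complete}
\int_{-\infty}^0 e^{-\frac{2f(\gamma(t))}{n-1}}\,dt=\int_0^\infty e^{-\frac{2f(\gamma(t))}{n-1}}\,dt=\infty .
\end{equation}
Then $(M,g,f)$ is a split space over $\R$, and $\gamma(t)=(t,x_0)$ for some $x_0\in L$.
\end{theorem}

In particular, it is enough that $f$ be bounded above on $\gamma$. The statement is analogous to Galloway's form of the Lorentzian splitting theorem \cite{Gal}, in which the line is the only geodesic assumed to be complete. The proof is different.

Recently Sun, Wang and Zhu \cite[Theorem 1.1]{SWZ} proved a warped product splitting under a spectral Ricci bound. After a conformal change their spaces are special $CD(0,1)$ spaces in which $g$ may be incomplete, but the metric $g_*=e^{-4f/(n-1)}g$ is assumed to be complete. We prove Theorem \ref{Thm:Main} in a form that covers this situation as well. Call a minimizing geodesic $\gamma:[0,\ell)\to M$, $\ell\leq\infty$, an \emph{$f$-complete ray} if
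\[ \int_0^\ell e^{-\frac{2f(\gamma(t))}{n-1}}\,dt=\infty. \]
Set
\[ \bar g=g+g_*=\big(1+e^{-\frac{4f}{n-1}}\big)g . \]
This metric is complete whenever either $g$ or $g_*$ is.

\begin{theorem}\label{Thm:General}
Let $(M^n,g,f)$ be $CD(0,1)$ with $\bar g$ complete. Let $I\ni0$ be an open interval and $\gamma:I\to M$ a minimizing geodesic of $g$ whose two halves are $f$-complete rays. Then $(M,g,f)$ is a split space over $I$, and $\gamma(t)=(t,x_0)$ for some $x_0\in L$.
\end{theorem}

\begin{corollary}\label{Cor:Ends}
Let $(M^n,g,f)$ be $CD(0,1)$ with $\bar g$ complete. Suppose that, for some compact set $K$, two different components of $M\setminus K$ each contain an $f$-complete ray. Then $(M,g,f)$ is a split space with $L$ compact.
\end{corollary}

For $N<1$ the splitting is isometric and $f$ may grow faster along the line. Put
\[ \varepsilon_N=\sqrt{\frac{1-N}{n-N}},\qquad B_N=\frac{(n-N)(1+\varepsilon_N)}{2}. \]
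The interval $|\varepsilon|<\varepsilon_N$ is the $\varepsilon$-range of Lu, Minguzzi and Ohta \cite{LMO}.

\begin{theorem}\label{Thm:Negative}
Let $(M^n,g)$ be complete, let $(M,g,f)$ be $CD(0,N)$ with $N<1$, and let $\gamma$ be a line. Suppose that each of the two functions $\phi(t)=f(\gamma(\pm t))$, $t\geq0$, satisfies one of the following:
\begin{enumerate}
\item[(a)] $\int_0^\infty e^{-\frac{2(1-\varepsilon)\phi}{n-1}}\,dt=\infty$ for some $\varepsilon$ with $|\varepsilon|<\varepsilon_N$;
\item[(b)] $\phi(t)-B_N\log t\to-\infty$ as $t\to\infty$.
\end{enumerate}
Then $M$ is isometric to a product $\R\times L$ and $f$ is a function on $L$.
\end{theorem}

The case $N=\infty$ is easier. The next statement follows from an inequality and an argument of Munteanu and Wang \cite{MW}, who used them for $f$ of linear growth on all of $M$. We include it to complete the range of $N$.

\begin{theorem}\label{Thm:Infinity}
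Let $(M^n,g)$ be complete, let $(M,g,f)$ be $CD(0,\infty)$, and let $\gamma$ be a line. Then $c_\pm=\liminf_{t\to\infty}f(\gamma(\pm t))/t>-\infty$. If $c_++c_-\leq0$, then $M$ is isometric to a product $\R\times L$ and $f=c_+r+f_L$.
\end{theorem}

For $n\geq3$ the conditions in Theorems \ref{Thm:Main}, \ref{Thm:Negative} and \ref{Thm:Infinity} are sharp, and no such theorem holds in the remaining range $1<N<n$. Note that in any metric of the form $dr^2+g_r$ on $\R\times L$, and so in any warped product over $\R$, every point lies on a line.

\begin{theorem}\label{Thm:Examples}
In each of the following cases there is a complete $CD(0,N)$ space $(M^n,g,f)$ which contains a line $\gamma$ and also a point that lies on no line.
\begin{enumerate}
\item $N=1$, $n\geq3$, and $f\circ\gamma$ is any prescribed smooth function $\phi$ such that $\sup\phi''e^{\frac{2\phi}{n-1}}<\infty$ and at least one integral in \eqref{eqn:Complete} is finite.
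\item $N<1$, $n\geq3$, and $f(\gamma(t))=\frac12B_N\log(1+t^2)$.
\item $N=\infty$, $n\geq3$, and $f(\gamma(t))=c\sqrt{1+t^2}$ for any prescribed $c>0$.
\item $1<N<n$, $n\geq2$, and $f$ is bounded above on $M$. If $n\geq3$, then $f$ can be taken to be bounded.
\end{enumerate}
\end{theorem}

The bound on $\phi''$ in (1) holds in every $CD(0,1)$ split space \cite[Proposition 2.3]{Wyl}. So among the functions $\phi$ that can occur in the conclusion of Theorem \ref{Thm:Main}, condition \eqref{eqn:Complete} picks out exactly those that force it. Part (4) gives a negative answer to the question in \cite[Section 1]{Wyl} of whether warped product splitting holds for $N\in(1,n)$. In Section \ref{Sec:Fields} we also show that Theorem \ref{Thm:Main}, unlike Wylie's theorem, has no analogue for non-gradient vector fields.

The main step is to show that the Busemann function of one $f$-complete ray $\gamma$ is $f$-subharmonic on all of $M$. The usual proof applies Laplacian comparison along the rays asymptotic to $\gamma$, where we know nothing about $f$. We use instead a bound for the Laplacian of $d(\gamma(t),\cdot)$ that involves only the values of $f$ at the two endpoints and the Jacobian of $\exp_{\gamma(t)}$. This is an $N=1$ counterpart of the inequality in \cite{MW}, but on its own it does not suffice even for bounded $f$. The new ingredient is that the angle at $\gamma(t)$ between $\gamma$ and a segment to a fixed point is square integrable in $t$. Small angles make the Jacobian large on average, and $f$-completeness of $\gamma$ is exactly what is needed for this gain to overcome the growth of $f(\gamma(t))$.

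\section{Warped products and their perturbations}\label{Sec:Examples}

We begin with the examples. Let $L^{n-1}$ be closed with $\Ric_{g_L}=\lambda g_L$, and on $M=\R\times L$ take
\[ g=dr^2+w(r)^2g_L,\qquad f=\phi(r). \]
For $U,V$ tangent to $L$, the standard formulas for a warped product give $\Ric_f^N(\partial_r,U)=0$ and
\begin{align}
\Ric_f^N(\partial_r,\partial_r)&=-(n-1)\frac{w''}{w}+\phi''+\frac{(\phi')^2}{n-N},\label{eqn:Radial}\\
\Ric_f^N(U,V)&=(\lambda-Q)\,g_L(U,V),\qquad Q=ww''+(n-2)(w')^2-\phi'ww'.\label{eqn:Fiber}
\end{align}
If $n\geq3$ and $Q$ is bounded above, then \eqref{eqn:Fiber} is positive definite when $L$ is a small enough round sphere. The next lemma turns such warped products into counterexamples. For perturbative counterexamples under spectral Ricci bounds, compare \cite{SWZ}.

\begin{lemma}\label{Lem:Perturb}
Suppose that $(M,g,f)$ as above is $CD(0,N)$, that $\Ric_f^N$ is positive definite at some point, and that $\int_{-\infty}^0w^{-2}=\int_0^\infty w^{-2}=\infty$. Then there is a complete metric $\tilde g$ such that $(M,\tilde g,f)$ is $CD(0,N)$, some curve $\gamma(t)=(t,x_0)$ is a line, and some point lies on no line.
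\end{lemma}

\begin{proof}
Choose a smooth $\chi\geq0$, $\chi\not\equiv0$, with compact support in the set where $\Ric_f^N$ is positive definite. Take the support so small that it misses some curve $\gamma(t)=(t,x_0)$. For small $\delta>0$ the metric $\tilde g=(1+\delta\chi)g$ is complete and $(M,\tilde g,f)$ is $CD(0,N)$. Since $\tilde g\geq g$, the function $r$ is $1$-Lipschitz for the distance $\tilde d$ of $\tilde g$, so $\gamma$ is a line. We claim that for every $a\in\R$,
\begin{equation}\label{eqn:Shortcut}
\tilde d(q,\gamma(a))=|r(q)-a|+o(1)\qquad\text{as } q\to\infty \text{ in } M.
\end{equation}
Suppose that $q=(b,x)$ with $b\to+\infty$; the other end is symmetric. Fix $a'\geq a$ with $\chi=0$ on $\{r\geq a'\}$. Join $(a',x_0)$ to $q$ by a curve, parametrized by $r$, whose $L$-component runs along a minimizing segment with speed proportional to $w^{-2}$. By $\sqrt{1+s^2}\leq1+s^2/2$, its length is at most
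\[ b-a'+\frac{(\operatorname{diam}L)^2}{2\int_{a'}^bw^{-2}}=b-a'+o(1). \]
Adding $\gamma|_{[a,a']}$ proves the claim.

Let $\sigma$ be a line of $\tilde g$ and put $\rho=r\circ\sigma$. Then $|\rho(t)|\to\infty$ as $|t|\to\infty$. If $\rho\to+\infty$ in both directions, then \eqref{eqn:Shortcut} gives, as $t\to\infty$,
\[ 2t\leq\rho(t)+\rho(-t)-2a+o(1)\leq2t+2\rho(0)-2a+o(1), \]
which is false for large $a$. In the same way $\rho$ cannot tend to $-\infty$ in both directions. So we may assume that $\rho(\pm t)\to\pm\infty$, and then \eqref{eqn:Shortcut} gives $2t\leq\rho(t)-\rho(-t)+o(1)$. As $\rho'\leq1$, this forces $\rho'\equiv1$. But $|dr|_{\tilde g}<1$ where $\chi>0$, so $\sigma$ avoids that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Examples}]
In each case we verify the hypotheses of Lemma \ref{Lem:Perturb}.

(1) Put $\psi=\phi/(n-1)$, $v=e^\psi$ and $s(r)=\int_0^rv^{-2}$. The range of $s$ is an open interval with at least one finite endpoint. On this interval choose a smooth, positive, bounded, concave function $a(s)$ which is constant near an infinite endpoint, and which is affine with limit $0$ near each finite endpoint. Write $\dot a=da/ds$, and note that $\ddot a<0$ somewhere. Let $w=v\cdot(a\circ s)$. Then $\int w^{-2}dr=\int a^{-2}ds$ diverges at both ends. From $w'=v'a+\dot a/v$ and $w''=v''a+\ddot a/v^3$ we get
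\[ \Ric_f^1(\partial_r,\partial_r)=-\frac{(n-1)\ddot a}{av^4},\qquad
Q=a^2v^2\psi''+\frac{a\ddot a}{v^2}+(n-3)a\dot a\psi'+(n-2)\frac{\dot a^2}{v^2}. \]
The first expression is nonnegative, and positive somewhere. It remains to bound $Q$ from above.

By hypothesis $v^2\psi''\leq C$ for some $C\geq0$. This bounds $Q$ near an end where $a$ is constant. By symmetry, the only other case to consider is $r\to+\infty$ with $\int_0^\infty v^{-2}<\infty$, where $\dot a$ is a negative constant. For $r\geq0$ we have
\[ \psi'(r)\geq-C\int_r^\infty v^{-2}\geq -C\int_0^\infty v^{-2}=:-C_1 . \]
Indeed, if the first inequality failed, then $\psi''\leq Cv^{-2}$ would keep $\psi'$ negative on $[r,\infty)$, and $v^{-2}$ would not be integrable. It follows that $v(r)^{-2}\leq e^{2C_1}\int_{r-1}^rv^{-2}$ is bounded for $r\geq1$. So each term of $Q$ is bounded above.

(2) Let $w=(1+r^2)^{1/4}$ and $\phi=\frac12B\log(1+r^2)$ with $B=B_N$. Then $\int w^{-2}$ diverges at both ends and $Q$ is bounded. The right side of \eqref{eqn:Radial} equals
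\[ \frac{1}{(1+r^2)^2}\left[B-\frac{n-1}{2}+\Big(\frac{B^2}{n-N}-B+\frac{n-1}{4}\Big)r^2\right]. \]
The coefficient of $r^2$ vanishes because $n-1=(n-N)(1-\varepsilon_N^2)$. Since $B>(n-1)/2$, the expression is positive.

(3) Take $w=1$ and $\phi=c\sqrt{1+r^2}$. Then $Q=0$ and \eqref{eqn:Radial} equals $\phi''>0$.

(4) Take $w=e^{\phi/(n-1)}$. Then
\[ \Ric_f^N(\partial_r,\partial_r)=\Big(\frac1{n-N}-\frac1{n-1}\Big)(\phi')^2,\qquad Q=\frac{w^2\phi''}{n-1}. \]
The coefficient of $(\phi')^2$ is positive for $1<N<n$. For any $n\geq2$ we can take $\phi=-r^2$ and $L$ a flat torus, since then $Q<0=\lambda$. For $n\geq3$ we can take $\phi=\sin r$ and $L$ a small sphere. In both cases $w$ is bounded above, so $\int w^{-2}$ diverges at both ends.
\end{proof}

\section{Proof of the splitting theorem}\label{Sec:Proof}

We use the notation
\[ v=e^{\frac{f}{n-1}},\qquad d\mu=e^{-f}d\vol,\qquad \Delta_f=\Delta-g(\nabla f,\nabla\,\cdot\,), \]
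so that $\Ric_f^1=\Ric+(n-1)v^{-1}\Hess v$ and $\bar g=(1+v^{-4})g$. Distances, geodesics and volumes refer to $g$, which need not be complete. Let $d_z=d(z,\cdot)$. An \emph{upper support} for $d_z$ at $x$ is a smooth function $h\geq d_z$, defined near $x$, with $h(x)=d_z(x)$. For a unit vector $\theta\in T_zM$, let $J(\rho,\theta)$ be the Jacobian of $\exp_z$ in polar coordinates, so that $\exp_z^*d\vol=|J|\,d\rho\,d\theta$.

The first lemma contains two Laplacian comparisons. The second one is \cite[Theorem 3.2]{Wyl}. Both come from the monotonicity that also underlies the volume comparison in \cite{WY}.

\begin{lemma}\label{Lem:Comparison}
Let $(M,g,f)$ be $CD(0,1)$. Let $\sigma(\tau)=\exp_z(\tau\theta)$, $0\leq\tau\leq\rho$, be a minimizing geodesic with $J(\rho,\theta)\neq0$, and let $x=\sigma(\rho)$. Then $d_z$ has an upper support $h$ at $x$ with
\begin{align}
\Delta_fh(x)&\leq\frac{(n-1)\,v(z)}{v(x)\,J(\rho,\theta)^{\frac1{n-1}}},\label{eqn:Jacobian}\\
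\Delta_fh(x)&\leq\frac{n-1}{v(x)^2\int_0^\rho v(\sigma(\tau))^{-2}\,d\tau}.\label{eqn:Wylie}
\end{align}
\end{lemma}

\begin{proof}
Since $\sigma$ is minimizing and $J(\rho,\theta)\neq0$, we have $J(\tau,\theta)>0$ on $(0,\rho]$. Let $h=|\exp_z^{-1}|$, using the local inverse that sends $x$ to $\rho\theta$. This is an upper support for $d_z$ at $x$. Put $w(\tau)=J(\tau,\theta)^{1/(n-1)}$ and write $v$ for $v\circ\sigma$. Then $w(0)=0$, $w'(0)=1$, and
\[ \Delta_fh(x)=(n-1)\Big(\frac{w'}{w}-\frac{v'}{v}\Big)(\rho)=\frac{(n-1)W(\rho)}{v(\rho)w(\rho)},\qquad W=w'v-wv'. \]
With $k=\Ric(\sigma',\sigma')/(n-1)$, Bishop's inequality says that $w''+kw\leq0$, and $CD(0,1)$ says that $v''+kv\geq0$. Hence $W'=w''v-wv''\leq0$. So $W(\rho)\leq W(0)=v(z)$, which is \eqref{eqn:Jacobian}. Also $(w/v)'=Wv^{-2}$, so $w(\rho)/v(\rho)\geq W(\rho)\int_0^\rho v^{-2}$, which is \eqref{eqn:Wylie}.
\end{proof}

Next we recall how pointwise bounds give bounds in the sense of distributions. At a point $x$ where $d_z$ has a second order Taylor expansion, let $P_z(x)$ be the value of $\Delta_fd_z$ computed from that expansion. Then $P_z(x)\leq\Delta_fh(x)$ for every upper support $h$ at $x$.

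\begin{lemma}\label{Lem:Semiconcave}
For every compact $K\subset M$ there are a compact set $K'\supset K$ and a constant $C_K>0$ with the following property. If $z\notin K'$, then $P_z$ is defined and is at most $C_K$ almost everywhere on $K$. Moreover, for every smooth $\psi\geq0$ supported in $K$,
\[ \int d_z\,\Delta_f\psi\,d\mu\leq\int\psi P_z\,d\mu . \]
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $K'=\{d(\cdot,K)\leq3\delta\}$ is compact and the injectivity radius exceeds $3\delta$ on $K'$. Let $z\notin K'$ and $d(x,K)<\delta$. Every curve from $x$ to $z$ crosses the compact sphere of radius $\delta$ about $x$. So there is a point $y$ with
\begin{equation}\label{eqn:Step}
d(x,y)=\delta,\qquad d_z(y)=d_z(x)-\delta .
\end{equation}
The function $d_y+d_z(y)$ is an upper support for $d_z$ at $x$. Its Hessian on the ball $B(x,\delta/2)$ is bounded independently of $x$ and $z$. Hence, in local coordinates near $K$, $d_z$ is the sum of a smooth function and a concave one. By Alexandrov's theorem it has a second order expansion almost everywhere. Its distributional Hessian is the sum of the pointwise Hessian and a negative semidefinite singular measure \cite[Sections 6.3 and 6.4]{EG}. The lemma follows.
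\end{proof}

When $g$ is incomplete, minimizing geodesics need not exist. The next lemma shows that this can only happen at harmless points, and it is trivial when $g$ is complete. The idea of using the $g_*$-length to handle distances that are not attained appears in \cite{SWZ}.

\begin{lemma}\label{Lem:Exist}
Let $(M,g,f)$ be $CD(0,1)$ with $\bar g$ complete. If $x\neq z$ and $P_z(x)>0$, then there is a minimizing geodesic from $z$ to $x$.
\end{lemma}

\begin{proof}
Take $y$ as in \eqref{eqn:Step} for some small $\delta$. Let $\sigma$ be the maximal geodesic that starts at $x$ and reaches $y$ at time $\delta$. Let $T\leq d_z(x)$ be the supremum of the times $\tau$ in its domain with
\[ d_z(\sigma(\tau))=d_z(x)-\tau . \]
This identity holds on all of $[0,T)$, and so $\sigma$ is minimizing there.

Suppose that $\sigma$ is defined at $T$. If $\sigma(T)\neq z$, then applying \eqref{eqn:Step} at $\sigma(T)$ continues $\sigma|_{[0,T]}$ to a longer minimizing curve on which $d_z$ decreases at unit rate. That curve has no corner, so it is part of $\sigma$, contrary to the choice of $T$. Hence $\sigma(T)=z$, and we are done.

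Suppose that $\sigma$ is not defined at $T$. Then $\sigma(\tau)$ leaves every compact set as $\tau\to T$, so $\sigma|_{[0,T)}$ has infinite $\bar g$-length. Since $T<\infty$, this gives $\int_0^Tv(\sigma)^{-2}=\infty$. For $0<\tau<T$ the points $x$ and $\sigma(\tau)$ are not conjugate along $\sigma$. Also $d_z\leq d_{\sigma(\tau)}+d_z(\sigma(\tau))$, with equality at $x$. Applying \eqref{eqn:Wylie} to the reverse of $\sigma|_{[0,\tau]}$, we get
\[ P_z(x)\leq\frac{n-1}{v(x)^2\int_0^\tau v(\sigma)^{-2}} . \]
Letting $\tau\to T$ gives $P_z(x)\leq0$, a contradiction.
\end{proof}

Let $\gamma:[0,\ell)\to M$ be an $f$-complete ray. Then $\gamma(t)$ leaves every compact set as $t\to\ell$. This is clear if $\ell=\infty$. If $\ell<\infty$, an accumulation point would be a limit of $\gamma$, and $v^{-2}$ would be bounded on $\gamma$. The functions
\[ b_t(x)=t-d(x,\gamma(t)) \]
are $1$-Lipschitz in $x$, nondecreasing in $t$, and satisfy $|b_t(x)|\leq d(x,\gamma(0))$. As $t\to\ell$ they converge locally uniformly to the Busemann function $b^\gamma$. The following is the key step of the paper.

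\begin{theorem}\label{Thm:Busemann}
Let $(M,g,f)$ be $CD(0,1)$ with $\bar g$ complete, and let $\gamma$ be an $f$-complete ray. Then $\Delta_fb^\gamma\geq0$ on $M$ in the sense of distributions.
\end{theorem}

\begin{proof}
Fix a compact set $K$. Below, $C$ denotes constants that depend only on $(M,g,f)$ and $K$.

\emph{Step 1: the choice of times.} The function $(t,x)\mapsto b_t(x)$ is Lipschitz, so $\beta(t,x)=\partial_tb_t(x)\geq0$ exists almost everywhere. For each $x$ we have $\int_0^\ell\beta(t,x)\,dt\leq2d(x,\gamma(0))$. By Fubini's theorem,
\[ A(t)=\int_K\beta(t,x)\,d\vol(x) \]
is defined for almost every $t$ and is integrable on $[0,\ell)$. On the other hand, $\int_0^\ell v(\gamma(t))^{-2}dt=\infty$. So there are times $t_i\to\ell$, at which $\beta(t_i,\cdot)$ is defined almost everywhere on $K$, such that
\begin{equation}\label{eqn:Times}
v_i^2A(t_i)\to0,\qquad\text{where } z_i=\gamma(t_i),\quad v_i=v(z_i).
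\end{equation}
We may assume that $t_i>0$ and that $z_i$ lies outside the set $K'$ of Lemma \ref{Lem:Semiconcave}. Let $K_i\subset K$ be a Borel set of full measure on which $\beta(t_i,\cdot)$ and $P_i=P_{z_i}$ are defined and Borel, and on which $P_i\leq C_K$.

\emph{Step 2: $\beta$ measures an angle.} Suppose that $x\in K_i$, $x=\exp_{z_i}(\rho\theta)$ and $\rho=d(z_i,x)$. Let $y$ be a point of this segment close to $z_i$. Then $d(x,\gamma(t))\leq d(x,y)+d(y,\gamma(t))$, with equality at $t=t_i$. Both sides are differentiable at $t_i$, so their derivatives agree there. The derivative of the right side is $-g(\theta,\gamma'(t_i))$. Therefore
\begin{equation}\label{eqn:Angle}
\beta(t_i,x)=1+g(\theta,\gamma'(t_i))=\tfrac12\,|\theta+\gamma'(t_i)|^2 .
\end{equation}

\emph{Step 3: the estimate.} Fix $\eta>0$ and set
\[ F_i=\Big\{x\in K_i:\beta(t_i,x)>\frac{\eta^2}{2v_i^2}\Big\},\qquad E_i=\{x\in K_i\setminus F_i: P_i(x)>0\}. \]
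By \eqref{eqn:Times}, $\vol(F_i)\leq2\eta^{-2}v_i^2A(t_i)\to0$. Since $P_i\leq C_K$, the integral over $F_i$ of the positive part $P_i^+$ tends to $0$.

Let $S_i$ be the set of vectors $\rho\theta$ in the domain of $\exp_{z_i}$ such that $x=\exp_{z_i}(\rho\theta)$ lies in $E_i$ and $d(z_i,x)=\rho$. By Lemma \ref{Lem:Exist}, $\exp_{z_i}(S_i)=E_i$. On $S_i$ we have the following three bounds.
\begin{enumerate}
\item The radius $\rho$ lies in a fixed interval of length $\operatorname{diam}K$.
\item By \eqref{eqn:Angle}, $|\theta+\gamma'(t_i)|\leq\eta/v_i$. So $\theta$ lies in a subset of the unit sphere of measure at most $C(\eta/v_i)^{n-1}$.
\item By \eqref{eqn:Jacobian}, $P_i(x)^{n-1}J(\rho,\theta)\leq Cv_i^{n-1}$. This is trivially true where $J=0$.
\end{enumerate}
The area formula now gives
\[ \int_{E_i}P_i^{n-1}\,d\vol\leq\int_{S_i}(P_i\circ\exp_{z_i})^{n-1}J\,d\rho\,d\theta\leq Cv_i^{n-1}\Big(\frac{\eta}{v_i}\Big)^{n-1}=C\eta^{n-1}. \]
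By H\"older's inequality, $\int_{E_i}P_i\,d\vol\leq C\eta$. Thus $\limsup_i\int_KP_i^+\,d\vol\leq C\eta$. Since $\eta$ is arbitrary, $\int_KP_i^+\,d\vol\to0$.

Finally, let $\psi\geq0$ be smooth and supported in $K$. As $\int\Delta_f\psi\,d\mu=0$, Lemma \ref{Lem:Semiconcave} gives
\[ \int b^\gamma\Delta_f\psi\,d\mu=-\lim_{i\to\infty}\int d_{z_i}\Delta_f\psi\,d\mu\geq-\lim_{i\to\infty}\int\psi P_i^+\,d\mu=0 . \qedhere \]
\end{proof}

For complete $g$ the following rigidity statement is \cite[Lemma 3.5]{Wyl}. The local computation is Wylie's. What has to be added is control of the flow of $\nabla r$.

\begin{lemma}\label{Lem:Rigidity}
Let $(M,g,f)$ be $CD(0,1)$ with $\bar g$ complete, and let $r$ be a smooth function with $|\nabla r|=1$ and $\Delta_fr=0$. Let $\gamma:I\to M$, with $0\in I$, be a maximal integral curve of $\nabla r$ with $r(\gamma(t))=t$. Then $(M,g,f)$ is a split space over $I$ with coordinate $r$, and $\gamma(t)=(t,x_0)$.
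\end{lemma}

\begin{proof}
Put $k=g(\nabla f,\nabla r)/(n-1)$, so that $\Delta r=(n-1)k$. The weighted Bochner formula gives
\[ 0=\Big(|\Hess r|^2-\frac{(\Delta r)^2}{n-1}\Big)+\Ric_f^1(\nabla r,\nabla r). \]
Both terms are nonnegative, the first because $\Hess r(\nabla r,\cdot)=0$. Hence $\Hess r=k(g-dr^2)$. Since $\Ric_f^1\geq0$, we also get $\Ric_f^1(\nabla r,\cdot)=0$. For $V\perp\nabla r$,
\begin{align*}
\Ric(\nabla r,V)&=(\operatorname{div}\Hess r)(V)-V(\Delta r)=V(k)-(n-1)V(k),\\
\Hess f(\nabla r,V)&=(n-1)V(k)-kV(f).
\end{align*}
So $0=\Ric_f^1(\nabla r,V)=V(k)$. For $t\in I$ let $L_t$ be the component of $\{r=t\}$ through $\gamma(t)$, and let $\phi(t)=f(\gamma(t))-f(\gamma(0))$. We have shown that $(n-1)k=\phi'(t)$ on $L_t$.

Let $\Phi$ be the flow of $\nabla r$, and fix $s,t\in I$. Let $Z$ be the set of $x\in L_s$ such that $\Phi_{\tau-s}(x)$ is defined and lies in $L_\tau$ for all $\tau$ between $s$ and $t$. The set $Z$ contains $\gamma(s)$. It is open in $L_s$, because the flow takes connected subsets of level sets to connected subsets of level sets. Now let $x$ be a limit of points of $Z$. For $\tau$ between $s$ and $t$, and as long as it is defined, $\Phi_{\tau-s}(x)$ lies in the closed set $L_\tau$. So the value of $f$ there is $f(x)+\phi(\tau)-\phi(s)$. This part of the flow line therefore has finite $\bar g$-length and cannot escape to infinity, so $x\in Z$. Thus $Z=L_s$.

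It follows that $(t,x)\mapsto\Phi_t(x)$ is a diffeomorphism from $I\times L_0$ onto the open set $\Omega=\bigcup_{t\in I}L_t$. In these coordinates $f=\phi(t)+f|_{L_0}$ and $g=dt^2+g_t$, with $\partial_tg_t=\frac{2\phi'}{n-1}g_t$. So $\Omega$ is a split space.

It remains to see that $\Omega$ is closed. Let $p\in\overline\Omega$ and $c=r(p)$. Take a precompact flow box $U\cong(c-\delta,c+\delta)\times D$ around $p$, with $D$ connected and with $r$ as the first coordinate. Since $U$ meets $\Omega$, one of its slices lies in some $L_t$. Flowing this slice shows that $U\cap\{r\in I\}\subset\Omega$. If $c\in I$, then $p\in\Omega$. Otherwise $c$ is a finite endpoint of $I$, and $\phi'$ is bounded near $c$ because $k$ is bounded on $U$. Then $\gamma$ has finite $\bar g$-length near $c$ and can be extended, contrary to its maximality. Hence $\Omega=M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:Main} and \ref{Thm:General}]
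Since $\bar g\geq g$, the first theorem is a special case of the second. Let $b^\pm$ be the Busemann functions of the rays $t\mapsto\gamma(\pm t)$. By Theorem \ref{Thm:Busemann}, $\Delta_fb^\pm\geq0$ in the sense of distributions. The triangle inequality gives $b^++b^-\leq0$, with equality on $\gamma$. By the strong maximum principle for weak subsolutions \cite[Theorem 8.19]{GT}, $b^++b^-\equiv0$. So $r=b^+$ satisfies $\Delta_fr=0$, and it is smooth by elliptic regularity.

Fix $x\in M$. Applying \eqref{eqn:Step} with $z=\gamma(t)$ and passing to the limit gives a point $y$ with $r(y)-r(x)=d(x,y)=\delta$. As $r$ is $1$-Lipschitz, it increases at unit rate along the segment from $x$ to $y$, so $|\nabla r|(x)=1$. Since $r(\gamma(t))=t$, the geodesic $\gamma$ is an integral curve of $\nabla r$. It is maximal because it leaves every compact set in both directions. Lemma \ref{Lem:Rigidity} completes the proof.
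\end{proof}

\begin{remark}
The interval $I$ can be bounded. An example is the round sphere with two antipodal points removed, with $r$ the distance to one of them and $v=\sin r$.
\end{remark}

\section{Ends and other values of $N$}\label{Sec:Applications}

Since Theorem \ref{Thm:Busemann} concerns a single ray, it also applies to two rays that are not known to form a line.

\begin{proof}[Proof of Corollary \ref{Cor:Ends}]
Let $\gamma_1,\gamma_2$ be the rays, lying in components $E_1,E_2$ of $M\setminus K$, and let $b_1,b_2$ be their Busemann functions. If $x\notin E_2$, then every curve from $x$ to $\gamma_2(t)$ meets $K$. So there is $p\in K$ with $d(x,\gamma_2(t))=d(x,p)+d(p,\gamma_2(t))$, and
\[ b_1(x)+t-d(x,\gamma_2(t))\leq b_1(p)+t-d(p,\gamma_2(t))\leq\max_K(b_1+b_2). \]
Thus $b_1+b_2\leq\max_K(b_1+b_2)$ outside $E_2$. By symmetry the same holds outside $E_1$, hence everywhere. By Theorem \ref{Thm:Busemann} and the strong maximum principle, $b_1+b_2$ is constant. As in the preceding proof, $b_1$ is smooth with $\Delta_fb_1=0$ and $|\nabla b_1|=1$. So Lemma \ref{Lem:Rigidity} applies to $r=b_1$ and the maximal extension of $\gamma_1$. Finally, $L$ is compact, since otherwise $I\times L$ would have only one end.
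\end{proof}

For $N<1$ a Riccati argument on the line shows that $f$ is constant there. Theorem \ref{Thm:Main} then carries this information to the rest of $M$.

\begin{proof}[Proof of Theorem \ref{Thm:Negative}]
For $|\varepsilon|<\varepsilon_N$ put
\[ p=\frac{2(1-\varepsilon)}{n-1},\qquad c_\varepsilon=\frac{1}{n-1}\Big(1-\frac{\varepsilon^2}{\varepsilon_N^2}\Big). \]
We first check that each of (a) and (b) implies
\begin{equation}\label{eqn:Sup}
\sup_{|\varepsilon|<\varepsilon_N}c_\varepsilon\int_0^\infty e^{-p\phi}\,dt=\infty .
\end{equation}
This is clear for (a). Assume (b). Given $\Lambda>0$, choose $T\geq1$ with $\phi(t)\leq B_N\log t-\Lambda$ for $t\geq T$. Since $pB_N-1=(\varepsilon_N-\varepsilon)/(1-\varepsilon_N)$, we have
\[ c_\varepsilon\int_T^\infty e^{-p\phi}\,dt\geq\frac{(\varepsilon_N+\varepsilon)(1-\varepsilon_N)}{(n-1)\varepsilon_N^2}\,e^{p\Lambda}\,T^{1-pB_N}. \]
As $\varepsilon\uparrow\varepsilon_N$ the right side tends to $\frac{2(1-\varepsilon_N)}{(n-1)\varepsilon_N}e^{\Lambda/B_N}$. Since $\Lambda$ is arbitrary, \eqref{eqn:Sup} follows. Note that \eqref{eqn:Sup} does not depend on the lower limit of integration.

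Now write $\phi=f\circ\gamma$ on all of $\R$. For $t>s$ let $y_s(t)=(\Delta_fd_{\gamma(s)})(\gamma(t))$. This is smooth in $t$ because $\gamma$ is a line. The Riccati inequality and $CD(0,N)$ give, for $y=y_s$,
\[ y'\leq-\frac{(y+\phi')^2}{n-1}+\frac{(\phi')^2}{n-N}=-\frac{y^2+2y\phi'+\varepsilon_N^2(\phi')^2}{n-1}. \]
As in \cite{LMO}, the function $Y=e^{p\phi}y$ therefore satisfies
\begin{equation}\label{eqn:Riccati}
Y'\leq-\frac{e^{p\phi}}{n-1}\big(y^2+2\varepsilon y\phi'+\varepsilon_N^2(\phi')^2\big)\leq-c_\varepsilon e^{-p\phi}Y^2 .
\end{equation}
So $Y$ is nonincreasing, and $(1/Y)'\geq c_\varepsilon e^{-p\phi}$ wherever $Y\neq0$.

Fix $t_0\in\R$ and let $s<t_0$. If $y_s(t_0)<0$, then $Y<0$ on $[t_0,\infty)$, and
\[ c_\varepsilon\int_{t_0}^\infty e^{-p\phi}\,dt\leq\frac{e^{-p\phi(t_0)}}{|y_s(t_0)|}\qquad\text{for all }|\varepsilon|<\varepsilon_N . \]
This contradicts \eqref{eqn:Sup}, so $y_s\geq0$ on $(s,\infty)$ for every $s$. If $y_s(t_0)>0$, then $Y>0$ on $(s,t_0]$ and $c_\varepsilon\int_s^{t_0}e^{-p\phi}\leq e^{-p\phi(t_0)}/y_s(t_0)$. By \eqref{eqn:Sup} for the negative half of $\gamma$, it follows that $\inf_{s<t_0}y_s(t_0)=0$.

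Take $\varepsilon=0$ in the first inequality of \eqref{eqn:Riccati} and integrate, using $y_s\geq0$. We obtain
\[ \frac{\varepsilon_N^2}{n-1}\int_{t_0}^\infty e^{p\phi}(\phi')^2\,dt\leq e^{p\phi(t_0)}\inf_{s<t_0}y_s(t_0)=0 . \]
As $t_0$ is arbitrary, $\phi$ is constant, and so \eqref{eqn:Complete} holds. Since $\Ric_f^1\geq\Ric_f^N$, Theorem \ref{Thm:Main} shows that $M$ is a split space with $\gamma(t)=(t,x_0)$. Its warping function is constant because $f\circ\gamma$ is.
\end{proof}

For $N=\infty$ we use the following inequality of Munteanu and Wang \cite[Proposition 2.1]{MW}. If $(M,g)$ is complete, $\Ric_f^\infty\geq0$, and $x=\exp_z(\rho\theta)$ with $\rho=d(z,x)>0$ is not in the cut locus of $z$, then
\begin{equation}\label{eqn:MW}
\Delta_fd_z(x)\leq\frac1\rho\Big(n-1+f(z)-f(x)-\log\frac{J(\rho,\theta)}{\rho^{n-1}}\Big).
\end{equation}
We integrate it in polar coordinates, as they do in \cite[Section 3]{MW}.

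\begin{proof}[Proof of Theorem \ref{Thm:Infinity}]
Let $b^\pm$ be the two Busemann functions. Suppose that $c_+<\infty$, and choose $z_i=\gamma(t_i)$ with $t_i\to\infty$ and $f(z_i)/t_i\to c_+$. On a compact set $K$ we have $d_{z_i}=t_i+O(1)$. Regarding $J$ as a function on the complement of the cut locus of $z_i$, we also have
\[ \int_KJ^{-1}\,d\vol\leq\operatorname{diam}K\cdot\vol(S^{n-1}). \]
Since $-\log J\leq J^{-1}$, inequality \eqref{eqn:MW} and Lemma \ref{Lem:Semiconcave} give
\[ \int b^+\Delta_f\psi\,d\mu\geq-c_+\int\psi\,d\mu \]
for every nonzero smooth $\psi\geq0$ with compact support. So $c_+>-\infty$ and $\Delta_fb^+\geq-c_+$. The same applies to $c_-$ and $b^-$.

If $c_++c_-\leq0$, then $b^++b^-$ is $f$-subharmonic, and it vanishes identically by the strong maximum principle. Then
\[ -c_+\leq\Delta_fb^+=-\Delta_fb^-\leq c_-\leq-c_+ . \]
So $r=b^+$ is smooth with $\Delta_fr=-c_+$, and $|\nabla r|=1$ as before. The Bochner formula gives $|\Hess r|^2+\Ric_f^\infty(\nabla r,\nabla r)=0$. Hence $\nabla r$ is parallel and $M=\R\times L$. Finally, $\partial_rf=-\Delta_fr=c_+$.
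\end{proof}

\section{Non-gradient vector fields}\label{Sec:Fields}

For a vector field $X$ with dual one-form $X^\flat$, let
\[ \Ric_X^N=\Ric+\tfrac12L_Xg-\frac{X^\flat\otimes X^\flat}{N-n}. \]
Along a geodesic $\gamma$, the role of $f$ is played by an antiderivative of $g(X,\gamma')$. Wylie \cite[Theorem 6.3]{Wyl} showed that a complete manifold with a line and $\Ric_X^1\geq0$ is a twisted product over $\R$, provided that the resulting completeness condition holds globally. Our proof of Theorem \ref{Thm:Busemann} uses the fact that the integral of $df$ along a segment depends only on its endpoints. The following example shows that this cannot be avoided.

\begin{proposition}
Let $n\geq2$ and $N<n$. There are a complete metric $g$ on $\R^n$ and a vector field $X$ with $\Ric_X^N\geq0$ such that some line $\gamma$ satisfies $g(X,\gamma')\equiv0$, and some point lies on no line.
\end{proposition}

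\begin{proof}
Let $g_0$ be the Euclidean metric in coordinates $(x,y_1,\dots,y_{n-1})$, and let
\[ X=y_1\partial_x-x\partial_{y_1}+\sum_iy_i\partial_{y_i}. \]
For $g_0$ we have $\Ric_X^N=\sum_idy_i^2+X^\flat\otimes X^\flat/(n-N)$. This is nonnegative, and it is positive definite where $y_1\neq0$. Take a smooth $\chi\geq0$, $\chi\not\equiv0$, supported in a closed ball $B\subset\{y_1>0\}$. For small $\delta>0$ the complete metric $g=(1+\delta\chi)g_0$ still has $\Ric_X^N\geq0$. The $x$-axis is a line of $g$, and $X$ is orthogonal to it.

Suppose that $\sigma$ is a line of $g$ with $\chi(\sigma(0))>0$. Then there is $c>0$ such that $|\sigma(t)-\sigma(-t)|\leq2t-c$ for all $t\geq1$. On the other hand, $d_g(p,q)\leq|p-q|+o(1)$ as $p,q\to\infty$. To see this, suppose that the Euclidean segment from $p$ to $q$ meets $B$ at a point $m$. Move $m$ perpendicularly to the segment by twice the diameter of $B$. When $p$ and $q$ are far from $B$, the resulting broken segment misses $B$, and its length exceeds $|p-q|$ by $O(|p-m|^{-1}+|q-m|^{-1})$. Taking $p=\sigma(-t)$ and $q=\sigma(t)$ gives $2t\leq2t-c+o(1)$, a contradiction.
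\end{proof}

\end{document}
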